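\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pE}{\widetilde{\mathbf{E}}}
\newcommand{\eps}{\epsilon}

\title{Sharp Exponents for Relative Error Tensor Low Rank Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

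\begin{abstract}
Let $A$ be a tensor of fixed order $q\ge3$, and let $\OPT$ be the infimum of $\|A-B\|_F^2$ over tensors $B$ of rank $k$. Song, Woodruff and Zhong find a rank-$k$ tensor of cost $(1+\eps)\OPT$ in input sparsity time plus $\exp(O(k^2/\eps))$, provided some good solution has bounded factors. Their lower bounds are exponential in $k^{1-o(1)}$ and in $\eps^{-1/4}$. We determine the right power of each parameter, under two hardness hypotheses.
\begin{enumerate}
\item We replace the exponential term by $\exp(\widetilde O(k^2/\eps^{2/3}))$, with no assumption on the factors. For $q=3$ the exponent improves further to $\widetilde O(k^2/\eps^{1/2}+k^{5/3}/\eps^{2/3})$.
\item Under the Exponential Time Hypothesis, the power $2$ of $k$ cannot be lowered: deciding whether a tensor has rank at most $k$ takes time $\exp(k^{2-o(1)})$. If tensor PCA is exponentially hard near its statistical threshold, the power $2/3$ of $1/\eps$ cannot be lowered, even for $k=1$.
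\end{enumerate}
We also reduce the rank of their polynomial time bicriteria solution from $O((k/\eps)^{q-1})$ to $O(k^{q-1}/\eps^{q-2})$.
\end{abstract}

\section{Introduction}

For a matrix, the singular value decomposition gives the best rank-$k$ approximation, and sketching gives a $(1+\eps)$-approximation in input sparsity time \cite{CW13}. We study the same task for a real tensor $A$ of order $q\ge3$ and side $n$. The rank of a tensor is the least number of terms $u_1\otimes\cdots\otimes u_q$ that sum to it. We want a tensor $B$ of rank at most $k$ with
\begin{equation}\label{eq:goal}
\|A-B\|_F^2\le(1+\eps)\OPT,\qquad \OPT=\inf_{\rank(B')\le k}\|A-B'\|_F^2 .
\end{equation}

There are two obstacles. First, the infimum need not be attained \cite{dSL08}, so good solutions may have huge factors. If it is zero and not attained, then \eqref{eq:goal} has no solution. We call this the \emph{degenerate case}; in every other case a solution exists. Second, computing tensor rank is NP-hard \cite{Has90}.

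Song, Woodruff and Zhong \cite{SWZ19} gave two ways around the hardness. One is a polynomial time algorithm whose output has rank $O((k/\eps)^{q-1})$. The other outputs rank $k$, and its running time contains the term $2^{O(k^2/\eps)}$. The second algorithm assumes that a good solution has bounded factors, and it incurs a small additive error. Under the Exponential Time Hypothesis (ETH), they proved lower bounds of $2^{\Omega(k^{1-o(1)})}$ and $2^{\Omega(\eps^{-1/4})}$. This left a polynomial gap in the exponent for each of the two parameters.

\subsection{Our Results}

Throughout, $q$ is fixed and $0<\eps\le1/2$. Our main result is a faster rank-$k$ algorithm that works on every input.

\begin{theorem}[Rank-$k$]\label{thm:main}
Let $A$ have integer entries of at most $L$ bits, and put
\[
t=k^2\eps^{-1/2}+k^{5/3}\eps^{-2/3}\quad\text{if }q=3,\qquad\qquad t=k^2\eps^{-2/3}\quad\text{if }q>3 .
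\]
There is a randomized algorithm that runs in time
\[
\bigl(\nnz(A)+n\poly(k/\eps)+(k/\eps)^{O(t)}\bigr)\cdot\poly(L,\log n)
\]
and, with probability at least $2/3$, outputs a factored tensor $B$ of rank at most $k$ satisfying \eqref{eq:goal}. In the degenerate case it instead achieves $\|A-B\|_F^2\le\gamma$ for any given $\gamma>0$, at the price of a factor $\poly(\log(1/\gamma))$ in time.
\end{theorem}

Time is measured in bit operations. Each factor matrix of $B$ is returned as a rational matrix times a small matrix of real algebraic numbers, all expressed through one algebraic number. When $\eps$ is so large that the logarithm in the exponent outweighs the gain, Remark~\ref{rem:head} gives the term $2^{O(k^2/\eps)}$, again with no assumption.

In both cases $t=O(k^2\eps^{-2/3})$. The next two theorems show that neither power can be reduced.

\begin{theorem}[Hardness in $k$]\label{thm:k}
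Assume ETH and let $\delta>0$. No algorithm decides whether an integer tensor of order three has rank at most $k$ in time $2^{k^{2-\delta}}\poly(n,L)$. Under ETH for randomized algorithms, and for any fixed $\eps$, the guarantee of Theorem~\ref{thm:main} cannot be achieved in that time.
\end{theorem}

\begin{theorem}[Hardness in $\eps$]\label{thm:eps}
Assume Hypothesis~\ref{hyp:pca} on tensor PCA and let $\delta>0$. No randomized algorithm achieves \eqref{eq:goal} for $k=1$ in time $2^{\eps^{-2/3+\delta}}\poly(n,L)$.
\end{theorem}

Both bounds pass from order three to every higher order, by tensoring the instance with fixed unit vectors. Finally, a short argument improves the bicriteria theorem of \cite{SWZ19} by a factor $1/\eps$. For order three the rank drops from $O(k^2/\eps^2)$ to $O(k^2/\eps)$.

\begin{theorem}[Bicriteria]\label{thm:bi}
In the real RAM model with singular value decompositions, there is an algorithm that runs in time $O(\nnz(A))+n\poly(k/\eps)$ and, with probability at least $2/3$, outputs a tensor $B$ of rank $O(k^{q-1}/\eps^{q-2})$ with $\|A-B\|_F^2\le(1+\eps)\OPT$. This includes the degenerate case.
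\end{theorem}

The lower bounds have three limits. They treat the parameters separately, and we do not determine the optimal joint dependence. Theorem~\ref{thm:eps} rests on an average-case hypothesis, and we do not know how to derive it from ETH. Theorem~\ref{thm:k} uses instances with $\OPT=0$, so it does not cover algorithms that are allowed additive error. We also make no claim that the rank in Theorem~\ref{thm:bi} is optimal.

\subsection{Our Techniques}

\paragraph{The rank-$k$ algorithm.}
Take $k=1$ and $q=3$ for this overview, and scale so that $\OPT\approx1$. In each mode, call the top $m$ singular directions the \emph{head} and the rest the \emph{tail}. The tail part of an optimal solution has norm $O(m^{-1/2})$, and discarding it costs $O(1/m)$. Brute force over the heads therefore needs $m\approx1/\eps$.

We take $m\approx\eps^{-2/3}$ and optimize over the tails too. Once the heads are guessed, the objective is a quadratic polynomial in three unit tail vectors $x,y,z$, plus a cubic term $O(m^{-1/2})\cdot T(x,y,z)$. Sketches of $y$ and $z$ of length $m$ determine the vector $T(\cdot,y,z)$ up to error $O(1/m)$. We guess these sketches and impose the resulting estimate on a semidefinite relaxation of constant degree.

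Next we shrink the covariance of the relaxed solution. We maximize a log-determinant, and whenever some direction has variance much more than $1/m$, we guess the true value in that direction. Each guess lowers the maximum by a constant, so $O(m)$ guesses suffice. We then sample a Gaussian with the same first two moments. This preserves the quadratic part in expectation and loses $O(m^{-1/2}\cdot m^{-1})$ on the cubic part, which gives the power $2/3$.

The true factors are never placed on a grid. We only produce a list of small subspaces, and we solve exactly inside each. This is why no bound on the factors is needed.

\paragraph{Computational hardness.}
For Theorem~\ref{thm:k} we must pack about $k^2$ Boolean variables into a decomposition of rank $k$. We first write 3SAT as a few equations in unknown matrices. The key step computes an entrywise product with a few ordinary matrix products. We then convert the equations into a tensor. For Theorem~\ref{thm:eps} we add a tensor PCA instance to a tensor that has a whole sphere of best rank-one approximations, so that the instance breaks the tie.

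\subsection{Comparison to Earlier Work}

To our knowledge, the bounds of \cite{SWZ19} were the best known for both problems. Earlier, \cite{BCV14} obtained a constant factor approximation. Later, \cite{MWZ24} gave parameterized algorithms that avoid polynomial system solvers, with output rank $k^{q-1}$ for the notion of rank used here. We reuse the input sparsity reduction of \cite{SWZ19}. Truncating spectra and enumerating over what remains is an old idea \cite{FKKV05,BCV14}; see \cite{BM26} for a recent use. Guessing a sketch comes from \cite{RSW16}.

Our branching step is a relative of global correlation rounding \cite{BRS11,RT12}. That method and its variants give subexponential algorithms for the related best separable state problem \cite{BKS17,AHR26}, as do the de Finetti theorems of \cite{JWX26}. Those results concern rank one, and their exponents grow with the dimension. We keep the degree of the relaxation constant and solve it again after each guess.

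In the proof of Theorem~\ref{thm:k}, adjoining rank-one slices follows \cite{Has90,Shi16}. The entrywise product adapts Behrend's construction \cite{Beh46} and Strassen's degeneration of matrix multiplication to a diagonal tensor \cite{Str87}. The routing network is that of \cite{Ben65}. The lower bound in $k$ of \cite{SWZ19} holds even for approximating the rank, whereas ours is for exact rank. Theorem~\ref{thm:bi} combines the sequentially truncated higher-order SVD \cite{VVM12} with a truncation inequality of the kind used in \cite{FSS13}.

\subsection{An Algorithm and a Roadmap}

\begin{algorithm}[h]
\caption{Rank-$k$ approximation. Each guess is carried out by trying all possibilities.}
\begin{algorithmic}[1]
\State Sketch $A$ down to side $\poly(k/\eps)$. \Comment{Lemma~\ref{lem:reduce}}
\State Split each mode into a head and a tail, and guess the core $H$. \Comment{Lemma~\ref{lem:core}}
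\State Guess sketches of the tails and form the estimates $\widehat f_S$. \Comment{Lemma~\ref{lem:sketch}}
\State Solve the relaxation, branching until the covariance is $O(1/m)$. \Comment{Lemma~\ref{lem:branch}}
\State Sample tails from a Gaussian with the same two moments. \Comment{Lemma~\ref{lem:round}}
\State Optimize exactly over the heads and the sampled tails. \Comment{Theorem~\ref{thm:bpr}}
\State \Return the best solution over all guesses.
\end{algorithmic}
\end{algorithm}

\paragraph{Roadmap.}
Sections~\ref{sec:not} and~\ref{sec:pre} fix notation and state the results we cite. Section~\ref{sec:alg} proves Theorems~\ref{thm:main} and~\ref{thm:bi}. Section~\ref{sec:hard} proves Theorems~\ref{thm:k} and~\ref{thm:eps}.

\appendix

\section{Notation}\label{sec:not}

Hidden constants may depend on $q$. We write $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_2$ for the spectral norm, and $\nnz$ for the number of nonzero entries. The flattening $A_{(i)}$ is the matrix whose rows are indexed by mode $i$. More generally, the rows of $A_{(J)}$ are indexed by a set $J$ of modes. The tensor $B(M_1,\dots,M_q)$ is obtained by applying the matrix $M_i$ in mode $i$; this never increases rank.

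Let $\mathcal R_k$ be the set of tensors of rank at most $k$. Its closure $\overline{\mathcal R}_k$ is also preserved by applying matrices in the modes. Every flattening of a tensor in $\overline{\mathcal R}_k$ has rank at most $k$. We write $\OPT(A)$ for the squared distance from $A$ to $\overline{\mathcal R}_k$. For a vector or matrix valued $h$, we put $\Var h=\E\|h-\E h\|_F^2$.

\section{Preliminaries}\label{sec:pre}

\subsection{Polynomial systems}

\begin{theorem}[{\cite[Chapters 13 and 14]{BPR06}}]\label{thm:bpr}
Consider $s$ polynomials of constant degree in $v$ real variables, with integer coefficients of $L$ bits. In time $(s+1)^{O(v)}\poly(L)$ one can list every sign vector they take, together with an algebraic point realizing it. The infimum of one nonnegative such polynomial can be computed, as a real algebraic number, in time $2^{O(v)}\poly(L)$.
\end{theorem}

The second statement is quantifier elimination applied to the formula $\exists x\colon p(x)\le c$.

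\subsection{CountSketch and Gaussian vectors}

A CountSketch matrix has a single random sign, in a random position, in each column. It can be applied in input sparsity time.

\begin{theorem}[\cite{CW13}]\label{thm:cw}
Each of the following holds with any prescribed constant probability.
\begin{enumerate}
\item[(a)] Fix $M$, and fix $Z$ with at most $k$ rows. If $S$ is a CountSketch with $\poly(k/\eps)$ rows, then $\widehat U=MS^\top(ZS^\top)^\dagger$ satisfies $\|\widehat UZ-M\|_F^2\le(1+\eps)\min_U\|UZ-M\|_F^2$.
\item[(b)] Fix $M$, and fix $V$ with $s$ columns. If $T$ is a CountSketch with $\poly(s/\eps)$ rows, then $\|T(VX-M)\|_F^2=(1\pm\eps)\|VX-M\|_F^2$ for all $X$.
\end{enumerate}
\end{theorem}

\begin{fact}[see \cite{BLM13,Jan97}]\label{fact:gauss}
Let $\xi$ be a Gaussian vector with covariance at most $\sigma^2I$.
\begin{enumerate}
\item[(a)] For a polynomial map $h$ with Jacobian $\nabla h$, we have $\Var h\le\sigma^2\,\E\|\nabla h\|_F^2$.
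\item[(b)] For a $1$-Lipschitz function $g$, we have $\Pr[g>\E g+u]\le e^{-u^2/(2\sigma^2)}$.
\item[(c)] For a polynomial map $h$ of degree at most two, $\E\|h\|_F^4\le81(\E\|h\|_F^2)^2$.
\end{enumerate}
\end{fact}

\subsection{Pseudo-expectations}

\begin{definition}
A \emph{pseudo-expectation} is a linear functional $\pE$ on polynomials of degree at most $2q$, with $\pE1=1$ and $\pE p^2\ge0$ whenever $\deg p\le q$.
\end{definition}

Equivalently, the moment matrix of $\pE$ is positive semidefinite. For polynomials of degree at most $q$, the Cauchy--Schwarz inequality holds and covariance matrices are positive semidefinite. We use no other property.

\section{Frobenius Norm for Arbitrary Tensors}\label{sec:alg}

Section~\ref{sec:top} derives Theorem~\ref{thm:main} from two statements. Section~\ref{sec:reduce} proves the first, and Sections~\ref{sec:heads}--\ref{sec:round} prove the second. Section~\ref{sec:bi} gives the bicriteria algorithm.

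\subsection{$(1+\eps)$-approximate low-rank approximation}\label{sec:top}

The first statement is the reduction of \cite[Theorem C.1, Lemma C.3 and Section C.10]{SWZ19}, in the form we need.

\begin{lemma}\label{lem:reduce}
With $O(\nnz(A))+n\poly(k/\eps)$ arithmetic operations one can compute a tensor $\bar A$ of side $d=\poly(k/\eps)$, a number $\rho\ge0$ and matrices $W_i\in\R^{n\times d}$ with the following properties. We have $\rank\bar A\le\rank A$, and with probability $0.9$,
\begin{enumerate}
\item[(a)] $\|A-B(W_1,\dots,W_q)\|_F^2\le(1+\eps)(\rho+\|\bar A-B\|_F^2)$ for every $B$;
\item[(b)] $\rho+\OPT(\bar A)\le(1+\eps)\OPT(A)$.
\end{enumerate}
For integer input, all numbers are rational with $(L+\log n)\poly(k/\eps)$ bits.
\end{lemma}

For the second statement, let $m\ge2k$ be a perfect square and put
\[
\kappa=\begin{cases}1&\text{if }q=3,\\ k&\text{if }q>3,\end{cases}\qquad\qquad
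\eta=\frac{\sqrt\kappa\,k}{m^{3/2}}+\frac{k^2}{m^2}.
\]

\begin{theorem}\label{thm:list}
Let $A$ be a rational tensor of side $d$ with $L$-bit entries. In time $d^{O(km)}\poly(L)$ one can compute a list of tuples $(\mathcal U_1,\dots,\mathcal U_q)$ of rational subspaces of dimension at most $m+k$. With probability $0.9$, some tuple satisfies
\[
\inf\{\|A-B\|_F^2:B\in\mathcal R_k\cap(\mathcal U_1\otimes\cdots\otimes\mathcal U_q)\}\le(1+O(\eta))\OPT(A).
\]
If all flattenings of $A$ have rank at most $k$, the list consists of their column spaces.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a perfect square $m=\Theta(t/k)$ with $m\ge2k$ and $\eta\le\eps$. Apply Lemma~\ref{lem:reduce}, and then apply Theorem~\ref{thm:list} to $\bar A$. For each tuple in the list, $\rho+\|\bar A-B\|_F^2$ is a polynomial of degree $2q$ in the $O(km)$ coordinates of the factors of $B$. Compute its infimum by Theorem~\ref{thm:bpr}, and let $c$ be the least value over the list. With probability at least $0.8$ we have $c\le(1+O(\eps))\OPT(A)$.

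If $c>0$, pick a rational $c'\in(c,(1+\eps)c]$ and use Theorem~\ref{thm:bpr} to find factors of value at most $c'$. If $c=0$, then $\rho=\OPT(\bar A)=0$, and the list consists of the column spaces of the flattenings of $\bar A$. In this case look for factors of value $0$. They exist whenever $\rank A\le k$. If there are none, we are in the degenerate case, and we find factors of value at most $\gamma/2$.

Return $B(W_1,\dots,W_q)$. Lemma~\ref{lem:reduce}(a) gives the error bound after $\eps$ is divided by a constant.

\paragraph{Running time.} Since $d=\poly(k/\eps)$, everything after the reduction takes time $(k/\eps)^{O(km)}\poly(L,\log n)$, and $km=O(t)$.
\end{proof}

\subsection{Input sparsity reduction}\label{sec:reduce}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Take independent CountSketch matrices $S_i$ and $T_i$. Put $V_i=A_{(i)}S_i^\top$, $Y_i=T_iV_i$ and $C=A(T_1,\dots,T_q)$. Let $P_i=Y_iY_i^\dagger$ be the projection onto the column space of $Y_i$. Define
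\[
\bar A=C(P_1,\dots,P_q),\qquad \rho=\|C-\bar A\|_F^2,\qquad W_i=V_iY_i^\dagger .
\]

Start from a point $B\in\overline{\mathcal R}_k$ nearest to $A$, and process the modes in turn. In mode $i$, let the rows of $Z$ be a basis of the row space of $B_{(i)}$. Replace $B_{(i)}$ by $\widehat UZ$, where $\widehat U$ comes from Theorem~\ref{thm:cw}(a) with $M=A_{(i)}$. This applies a matrix in mode $i$ whose range lies in that of $V_i$, and it raises the cost by a factor at most $1+\eps$. At the end we have a tensor $K(V_1,\dots,V_q)$ with $K\in\overline{\mathcal R}_k$ and cost at most $(1+\eps)^q\OPT(A)$.

Applying Theorem~\ref{thm:cw}(b) once per mode gives, for every tensor $K$,
\[
(1\pm\eps)^q\|A-K(V_1,\dots,V_q)\|_F^2=\|C-K(Y_1,\dots,Y_q)\|_F^2=\rho+\|\bar A-K(Y_1,\dots,Y_q)\|_F^2 .
\]
This proves (b), after rescaling $\eps$. For (a), take $K=B(Y_1^\dagger,\dots,Y_q^\dagger)$ and use $\|\bar A-B(P_1,\dots,P_q)\|_F\le\|\bar A-B\|_F$.
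\end{proof}

\subsection{Heads and tails}\label{sec:heads}

We now begin the proof of Theorem~\ref{thm:list}. Let $\tau^2=\max_i\sum_{j>k}\sigma_j(A_{(i)})^2$, where $\sigma_j$ is the $j$-th singular value. By the Eckart--Young theorem, $\tau^2\le\OPT$. If $\tau=0$, return the column spaces of the flattenings. Otherwise, if $d\le m+k$, return the whole space. In the remaining case put $d'=d-m>k$, and rescale $A$ so that $1/16\le\tau^2\le1/2$. It now suffices to achieve \emph{additive} error $O(\eta)$.

Rotate each mode to the basis of left singular vectors of its flattening. The first $m$ coordinates form the head, and the other $d'$ form the tail. Let $R_i$ consist of the tail rows of $A_{(i)}$. Then $\|R_i\|_F^2\le1/2$ and $\|R_i\|_2^2\le\tau^2/(m+1-k)\le1/m$. We use only the weaker bounds
\begin{equation}\label{eq:tail}
\|R_i\|_F\le1,\qquad\|R_i\|_2^2\le2/m .
\end{equation}
The slack lets us replace the rotations by rational orthogonal approximations with $\poly(d,L)$ bits.

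For $S\subseteq[q]$, let $A^S$ be the block of $A$ whose index is in the tail exactly in the modes of $S$. We use the same notation for other tensors. By \eqref{eq:tail}, $\|A-A^\emptyset\|_F^2\le q$.

\begin{lemma}\label{lem:ref}
Some $B^\circ\in\mathcal R_k$ has $\|A-B^\circ\|_F^2\le\OPT+\eta$ and $\|B^\circ-(B^\circ)^\emptyset\|_F^2\le3qk/m$.
\end{lemma}

\begin{proof}
Let $B\in\overline{\mathcal R}_k$ be nearest to $A$. Applying a matrix close to the identity in mode $i$ keeps $B$ in $\overline{\mathcal R}_k$. Differentiating the cost gives $(A_{(i)}-B_{(i)})B_{(i)}^\top=0$. Hence $B_{(i)}=A_{(i)}P$, where $P$ projects onto the row space of $B_{(i)}$ and has rank at most $k$. The tail rows of $B_{(i)}$ are $R_iP$, and $\|R_iP\|_F^2\le2k/m$. Sum over $i$, and take $B^\circ\in\mathcal R_k$ close enough to $B$.
\end{proof}

Let $\xi=(X_1,\dots,X_q)$ with $X_i\in\R^{d'\times k}$. For a tensor $G$ of side $m+k$, define
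\[
G[\xi]=G(I_m\oplus X_1,\dots,I_m\oplus X_q).
\]
The last $k$ coordinates in each mode of $G$ count as its tail. Choose $X_i^\circ$ with orthonormal columns whose span contains the tails of the $k$ factors of $B^\circ$ in mode $i$. Then $B^\circ=G[\xi^\circ]$ for some $G\in\mathcal R_k$. We fix this $G$ and put $G^\sharp=G-G^\emptyset$, so that $\|G^\sharp\|_F^2\le3qk/m$.

For every $\xi$, the tensor $G[\xi]$ has rank at most $k$ and has the same head block as $B^\circ$. Therefore
\begin{equation}\label{eq:cost}
\|A-G[\xi]\|_F^2-\|A-B^\circ\|_F^2=2\langle A,G^\sharp[\xi^\circ]-G^\sharp[\xi]\rangle+\|G^\sharp[\xi]\|_F^2-\|G^\sharp\|_F^2 .
\end{equation}
The head blocks, which may be huge, have cancelled. Our goal is to find $\xi$ that makes \eqref{eq:cost} at most $O(\eta)$. We then put on the list the tuple in which $\mathcal U_i$ is the head plus the column space of $X_i$. The algorithm never needs to know $G^\emptyset$.

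\begin{lemma}\label{lem:core}
In time $m^{O(km)}$ one can list rational tensors $H$ with $H^\emptyset=0$, one of which satisfies $\|H-G^\sharp\|_F\le1/m^2$.
\end{lemma}

\begin{proof}
Each entry of a rank-$k$ tensor of side $m+k$ is a polynomial $p_a$ of degree $q$ in the $qk(m+k)$ entries of its factors. The entries of $G^\sharp$ are at most $q$ in absolute value. Let $\theta=(2m)^{-q-2}$. Consider the $\poly(m)$ polynomials $p_a-j\theta$, where $a$ lies outside the head block and $j$ is an integer with $|j\theta|\le q+1$. List their sign vectors by Theorem~\ref{thm:bpr}. The sign vector at the factors of $G$ determines every entry of $G^\sharp$ to within $\theta$.
\end{proof}

From now on we follow the correct guess. On every other branch the algorithm is stopped when it exceeds the time bound for the correct one. Note that $\|H\|_F^2=O(k/m)$. Define the explicit polynomials
\[
F(\xi)=\langle A,H[\xi]\rangle=\sum_{S\ne\emptyset}F_S(\xi),\qquad F_S(\xi)=\langle A^S,H^S[\xi]\rangle .
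\]
The term $F_S$ is multilinear in $(X_i)_{i\in S}$. For $J\subseteq S$, fix the $X_l$ with $l\in S\setminus J$, and let $\partial_JF_S$ be the coefficient tensor of the resulting multilinear form in $(X_i)_{i\in J}$.

\begin{lemma}\label{lem:deriv}
Let $|S|\ge3$, $J\subseteq S$ and $w=\prod_{l\in S\setminus J}\|X_l\|_2$. Then $\|\partial_JF_S\|_F^2=O(w^2k/m)$. If $|J|=2$, then $\|\partial_JF_S\|_F^2=O(w^2\kappa k/m^2)$.
\end{lemma}

\begin{proof}
Let $H'$ be $H^S$ with $X_l$ applied in each mode $l\in S\setminus J$. Then $\|H'\|_F^2=O(w^2k/m)$. Up to the order of its entries, $\partial_JF_S=A^S_{(J)}(H'_{(J)})^\top$. The first bound follows from $\|A^S\|_F\le1$.

Suppose $|J|=2$, and pick $l\in S\setminus J$. A row $\zeta$ of $H'_{(J)}$ is a tensor on the modes outside $J$. Its flattening along mode $l$ has rank at most $\kappa$: it is a vector if $q=3$, and in general its columns lie in the range of $X_l$. Write $\zeta=\sum_{c\le\kappa}z_c\otimes\omega_c$ with orthonormal $z_c$ in mode $l$. Contracting $A^S$ with $z_c$ leaves a tensor of Frobenius norm at most $\|R_l\|_2$. Hence
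\[
\|A^S_{(J)}\zeta\|_2\le\|R_l\|_2\sum_c\|\omega_c\|_F\le\sqrt{2\kappa/m}\,\|\zeta\|_F .
\]
Square this and sum over the rows.
\end{proof}

\subsection{Guessing sketches of the tails}

For $|S|\ge3$, let $i_1=\min S$ and $f_S=\partial_{\{i_1\}}F_S$. Thus $F_S=\langle X_{i_1},f_S\rangle$, and $f_S$ is a $d'\times k$ matrix that is multilinear in the other $X_i$.

\begin{lemma}\label{lem:sketch}
In time $d^{O(km)}\poly(L)$ one can compute a list that, with probability $0.99$, contains a family $(\widehat f_S)_{|S|\ge3}$ with $\|\widehat f_S-f_S(\xi^\circ)\|_F^2=O(\kappa k/m^3)$ for all $S$.
\end{lemma}

\begin{proof}
Draw independent uniform matrices $\Pi_i\in\{\pm1\}^{d'\times m}$. Put $\widehat X_i=\frac1m\Pi_i\Pi_i^\top X_i^\circ$ and $N_i=\widehat X_i-X_i^\circ$. Then $\E N_i=0$. For a uniform sign vector $s$ and any matrix $W$, we have $\Var(s^\top Ws)\le2\|W\|_F^2$. So for every $M$,
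\[
\Var\langle M,N_i\rangle\le\tfrac2m\|X_i^\circ M^\top\|_F^2=\tfrac2m\|M\|_F^2 .
\]
That is, $N_i$ has covariance at most $\frac2mI$.

By multilinearity, $f_S(\widehat\xi)-f_S(\xi^\circ)$ is a sum over nonempty $J\subseteq S\setminus\{i_1\}$. The term for $J$ has $N_i$ in place of $X_i^\circ$ for $i\in J$. By independence, its expected squared norm is at most
\[
(2/m)^{|J|}\,\|\partial_{J\cup\{i_1\}}F_S(\xi^\circ)\|_F^2 .
\]
By Lemma~\ref{lem:deriv}, this is $O(\kappa k/m^3)$ if $|J|=1$, and $O(k/m^3)$ if $|J|\ge2$. Markov's inequality now gives the required bound for $f_S(\widehat\xi)$.

The matrices $\Pi_i^\top X_i^\circ$ have $qkm$ entries in total, each of absolute value at most $\sqrt d$. Guess them to precision $1/\poly(d)$, and evaluate $f_S$ on the resulting approximation of $\widehat\xi$.
\end{proof}

\subsection{Reducing the covariance}

Let $H^S[\xi_J]$ denote $H^S$ with $X_i$ applied only in the modes $i\in J$. Let $\Xi$ be the vector of polynomials that consists of the entries of $\xi$ and the entries of $\sqrt m\,H^S[\xi_J]$, for all $|S|\ge3$ and $J\subseteq S$. Since the $X_i^\circ$ are isometries, $\|\Xi(\xi^\circ)\|_2^2=O(k)$.

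We have $|F(\xi^\circ)|=O(1)$. So we can guess, among $O(m^2)$ values, a number $v$ with $1/m^2\le F(\xi^\circ)-v\le2/m^2$. For a large constant $C_1$, let $\mathcal K_0$ be the convex set of pseudo-expectations satisfying
\begin{enumerate}
\item[(i)] $\pE X_i^\top X_i=I_k$ for all $i$;
\item[(ii)] $\pE\|\Xi\|_2^2\le C_1k$ and $\pE(1+\|\xi\|_F^2)^q\le2(1+qk)^q$;
\item[(iii)] $\pE\|f_S-\widehat f_S\|_F^2\le C_1\kappa k/m^3$ for all $|S|\ge3$;
\item[(iv)] $\pE F\ge v$.
\end{enumerate}
Evaluation at $\xi^\circ$ belongs to $\mathcal K_0$, and it satisfies (ii)--(iv) with slack at least $1/\poly(d)$. Write $\Gamma(\pE)$ for the covariance matrix of $\Xi$ under $\pE$.

\begin{lemma}\label{lem:branch}
In time $d^{O(km)}\poly(L)$ one can compute a list containing some $\pE\in\mathcal K_0$ with $\Gamma(\pE)\preceq\frac{40}mI$.
\end{lemma}

\begin{proof}
Let $\Phi=\log\det(I+m\Gamma)$. The covariance under a mixture dominates the mixture of the covariances. Since $\log\det$ is monotone and concave, $\Phi$ is concave in $\pE$. By (ii), $0\le\Phi\le m\operatorname{tr}\Gamma\le C_1km$.

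In round $j$, find $\pE_j\in\mathcal K_j$ whose value $\Phi_j$ is within $0.1$ of the maximum over $\mathcal K_j$. Stop if $\Gamma(\pE_j)\preceq\frac{40}mI$. Otherwise find a rational unit vector $a$ with $a^\top\Gamma(\pE_j)a\ge31/m$. Guess a multiple $b$ of $1/m$ within $1/m$ of $\langle a,\Xi(\xi^\circ)\rangle$; there are $O(m\sqrt k)$ candidates. Define $\mathcal K_{j+1}$ by adding the constraint
\[
\pE(\langle a,\Xi\rangle-b)^2\le1/m .
\]
Evaluation at $\xi^\circ$ satisfies it with slack.

Put $P=I+m\Gamma(\pE_j)$ and $P'=I+m\Gamma(\pE_{j+1})$. Then $a^\top Pa\ge32$ and $a^\top P'a\le2$. So one of the eigenvalues $\nu_i$ of $P'^{-1/2}PP'^{-1/2}$ is at least $16$. The midpoint of $\pE_j$ and $\pE_{j+1}$ lies in $\mathcal K_j$, and hence
\[
\Phi_j+0.1\ \ge\ \log\det\frac{P+P'}2\ =\ \frac{\Phi_j+\Phi_{j+1}}2+\sum_i\log\frac{1+\nu_i}{2\sqrt{\nu_i}}\ \ge\ \frac{\Phi_j+\Phi_{j+1}}2+\log\frac{17}8 .
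\]
It follows that $\Phi_{j+1}\le\Phi_j-1$, so there are $O(km)$ rounds.

\paragraph{Running time.} Each round is a convex program in $\poly(d)$ variables, and (ii) bounds all of them. Mix evaluation at $\xi^\circ$ with a weight $1/\poly(d)$ of the distribution whose entries are independent $N(0,1/d')$. The mixture satisfies (i), and it satisfies all inequalities with slack $1/\poly(d)$. Its moment matrix has least eigenvalue at least $1/\poly(d)$. So $\mathcal K_j$ contains a ball of radius $1/\poly(d)$ in the affine space defined by (i) and $\pE1=1$. The ellipsoid method \cite{GLS88} therefore finds $\pE_j$ in polynomial time. The search tree has $(m\sqrt k)^{O(km)}=d^{O(km)}$ nodes.
\end{proof}

\subsection{Gaussian rounding}\label{sec:round}

Let $\pE$ be as in Lemma~\ref{lem:branch}. Let $\E$ denote expectation over a Gaussian $\xi$ with the same first and second moments as $\pE$. Its covariance is at most $\frac{40}mI$. Write $\mu=(\mu_1,\dots,\mu_q)$ for the common mean. By (i), $\|\mu_i\|_2\le1$, and $X_i$ has variance at most $k$ under both $\pE$ and $\E$.

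\begin{lemma}\label{lem:round}
$\E\|A-G[\xi]\|_F^2\le\OPT+O(\eta)$.
\end{lemma}

\begin{proof}
We bound the expectation of \eqref{eq:cost} in three steps.

\paragraph{Spectral norms.}
For a fixed unit vector $w\in\R^k$, the function $\|X_iw\|_2$ is $1$-Lipschitz and has mean at most $1$. Apply Fact~\ref{fact:gauss}(b) on a $1/2$-net of size $5^k$. This gives $\Pr[\|X_i\|_2>2+2u]\le5^ke^{-mu^2/80}$. Since $m\ge k$, every fixed moment of $\|X_i\|_2$ is $O(1)$.

\paragraph{The inner product.}
If $|S|\le2$, then $\E F_S=\pE F_S$. For $|S|\ge3$ we show that both $\E F_S$ and $\pE F_S$ are within $O(\eta)$ of $F_S(\mu)$. We have the telescoping sum
\[
F_S(\xi)-F_S(\mu)=\sum_{i\in S}\langle X_i-\mu_i,h_i\rangle ,
\]
where $h_i$ is $\partial_{\{i\}}F_S$ evaluated at $\mu_l$ for $l<i$ and at $X_l$ for $l>i$. Under either functional, $X_i-\mu_i$ has mean zero. By Cauchy--Schwarz, the $i$-th term has expectation at most $\sqrt{k\Var h_i}$ in absolute value. So it suffices to prove
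\begin{equation}\label{eq:var}
\Var h_i=O(\kappa k/m^3)\qquad\text{under both $\E$ and $\pE$.}
\end{equation}

Under $\E$, Fact~\ref{fact:gauss}(a) gives $\Var h_i\le\frac{40}m\sum_{l\in S,\,l>i}\E\|\partial_{\{i,l\}}F_S\|_F^2$, with the same arguments as in $h_i$. Lemma~\ref{lem:deriv} and the moment bounds above give \eqref{eq:var}.

Under $\pE$, the case $i=i_1$ is constraint (iii), because $h_{i_1}=f_S$. Let $i>i_1$ and $J=\{l\in S:l>i\}$. Let $A'$ be $A^S$ with $\mu_l^\top$ applied in each mode $l\in S$ with $l<i$. Then
\[
h_i=A'_{(i)}\,\bigl(H^S[\xi_J]_{(i)}\bigr)^\top,\qquad\|A'\|_F^2\le\|\mu_{i_1}\|_F^2\|R_{i_1}\|_2^2\le2k/m .
\]
Each entry of $h_i$ is a linear form in $\Xi$. The squared norms of the coefficient vectors sum to $k\|A'\|_F^2/m$. Hence $\Var h_i\le\frac{40}m\cdot\frac{2k^2}{m^2}$, which is \eqref{eq:var} when $\kappa=k$. When $q=3$, the matrix $h_3$ is constant and $h_2$ is linear in $X_3$. In that case $\Var h_2\le\frac{40}m\|\partial_{\{2,3\}}F_S(\mu)\|_F^2=O(k/m^3)$ by Lemma~\ref{lem:deriv}. This proves \eqref{eq:var}.

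Together with (iv), we get $\E F\ge\pE F-O(\eta)\ge F(\xi^\circ)-O(\eta)$. Lemma~\ref{lem:core} also gives
\[
|\langle A,G^\sharp[\xi]\rangle-F(\xi)|\le\sqrt q\,m^{-2}\prod_i\max(1,\|X_i\|_2),
\]
and the same holds at $\xi^\circ$. Since $m^{-2}\le\eta$, we conclude that $\E\langle A,G^\sharp[\xi^\circ]-G^\sharp[\xi]\rangle\le O(\eta)$.

\paragraph{The squared norm.}
Let $D_i$ be the operator that applies $0_m\oplus(X_i^\top X_i-I)$ in mode $i$. These operators are symmetric and commute, and
\[
\|G^\sharp[\xi]\|_F^2-\|G^\sharp\|_F^2=\sum_{J\ne\emptyset}\Bigl\langle G^\sharp,\prod_{i\in J}D_i\,G^\sharp\Bigr\rangle .
\]
The terms with $|J|=1$ have mean zero by (i). For fixed $w\in\R^k$, the Jacobian of $X_i\mapsto X_i^\top X_iw$ has squared norm at most $2k\|X_iw\|_2^2+2\|X_i\|_F^2\|w\|_2^2$. The mean of this bound is $4k\|w\|_2^2$. Fact~\ref{fact:gauss}(a) gives $\E\|(X_i^\top X_i-I)w\|_2^2\le\frac{160k}m\|w\|_2^2$. Summing over the fibers of $G^\sharp$ yields $\E\|D_iG^\sharp\|_F^2=O(k^2/m^2)$.

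If $J$ contains two distinct modes $i$ and $j$, its term is at most
\[
\|D_iG^\sharp\|_F\,\|D_jG^\sharp\|_F\prod_{l\in J\setminus\{i,j\}}\|D_l\|_2 .
\]
By H\"older's inequality, Fact~\ref{fact:gauss}(c) and the moment bounds, this has expectation $O(k^2/m^2)$.

So \eqref{eq:cost} has expectation at most $O(\eta)$, and Lemma~\ref{lem:ref} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Run through all guesses in Lemmas~\ref{lem:core}, \ref{lem:sketch} and~\ref{lem:branch}, and all values of $v$. On each branch, sample $\xi$ and list the corresponding subspaces. The cost of $G[\xi]$ is never below $\OPT$, since its rank is at most $k$. On the correct branch, Lemma~\ref{lem:round} and Markov's inequality show that the cost is at most $\OPT+O(\eta)$ with probability $0.99$. The polynomial \eqref{eq:cost} has coefficients bounded by $\poly(d)$, so it is enough to sample $\xi$ to precision $1/\poly(d)$. Finally, $\OPT\ge1/16$.
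\end{proof}

\begin{remark}\label{rem:head}
The heads alone contain a solution of cost $\OPT+O(k/m)$. Indeed, replacing $B^\circ$ by $(B^\circ)^\emptyset$ raises the cost by at most $2\langle A,B^\circ-(B^\circ)^\emptyset\rangle$. Split $B^\circ-(B^\circ)^\emptyset$ according to the first mode $i$ whose index is in the tail. That part has norm $O(\sqrt{k/m})$, and its $i$-th flattening has rank at most $k$. So its inner product with $A$ is at most $\sqrt k\,\|R_i\|_2\cdot O(\sqrt{k/m})=O(k/m)$. Taking $m=\Theta(k/\eps)$ and listing only the heads gives Theorem~\ref{thm:main} with $2^{O(k^2/\eps)}$ in place of $(k/\eps)^{O(t)}$.
\end{remark}

\subsection{Bicriteria algorithm}\label{sec:bi}

\begin{lemma}\label{lem:trunc}
Let $m\ge k$, and let $P$ project mode $i$ onto the top $m$ left singular vectors of $A_{(i)}$. Then $\|A-PA\|_F^2+\OPT(PA)\le(1+k/m)\OPT(A)$.
\end{lemma}

\begin{proof}
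Let $\sigma_j$ be the singular values of $A_{(i)}$. For $B\in\mathcal R_k$, the Eckart--Young theorem gives
\[
\|A-B\|_F^2=\|P(A-B)\|_F^2+\|(I-P)(A-B)\|_F^2\ge\OPT(PA)+\|A-PA\|_F^2-\sum_{j=m+1}^{m+k}\sigma_j^2 .
\]
The last sum is at most $\frac km\sum_{j=k+1}^{m+k}\sigma_j^2\le\frac km\OPT(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bi}]
Apply Lemma~\ref{lem:reduce}, and put $m=\lceil qk/\eps\rceil$. Starting from $\bar A$, truncate modes $2,\dots,q-1$ one after another as in Lemma~\ref{lem:trunc}. Call the result $A'$. Now project mode $1$ onto the top $k$ left singular vectors of $A'_{(1)}$, and call the result $B$. Then $\|A'-B\|_F^2\le\OPT(A')$.

The projections act on different modes, so the discarded parts are mutually orthogonal. Hence $\|\bar A-B\|_F^2\le(1+k/m)^{q-2}\OPT(\bar A)$. Expanding $B$ in the retained bases of the first $q-1$ modes writes it as a sum of $km^{q-2}$ rank-one terms. Return $B(W_1,\dots,W_q)$ and rescale $\eps$.
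\end{proof}

\section{Hardness}\label{sec:hard}

\subsection{Definitions}

By the sparsification lemma \cite{IPZ01}, ETH implies that 3SAT with $N$ clauses cannot be solved in time $2^{o(N)}$. Our second assumption concerns the model of \cite{RM14}.

\begin{hypothesis}[Tensor PCA]\label{hyp:pca}
Let $W\in\R^{n\times n\times n}$ have independent $N(0,1)$ entries, and let $x$ be uniform in $\{\pm1/\sqrt n\}^n$. For all constants $\beta,\delta>0$, no randomized algorithm running in time $2^{n^{1-\delta}}$ distinguishes $Y=W$ from $Y=W+\beta\sqrt n\,x^{\otimes3}$ with success probability $1-o(1)$.
\end{hypothesis}

This is the end point of the tradeoff between time and signal strength that is expected to be optimal in \cite{WEM19}. It is supported by the low-degree lower bound of \cite{KWB19}, which reaches degree $\Omega_\beta(n)$. We use it only for $\beta=40$.

\subsection{From 3SAT to matrix equations}

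A \emph{matrix program} is a straight-line program on square matrices. Each step adds or multiplies two matrices, which may be inputs, rational constants or earlier results. Fix integers $M\ge2$ and $c\ge1$. Put
\[
\Omega=\{0,\dots,2M-1\}^c,\qquad\Lambda=\{0,\dots,M-1\}^c,\qquad D=|\Omega| .
\]
Rows and columns are indexed by $\Omega$, and $\circ$ denotes the entrywise product.

\begin{lemma}\label{lem:had}
For matrices $X,Y$ supported on $\Lambda\times\Lambda$, the following programs can be constructed in time $\poly(D)$.
\begin{enumerate}
\item[(a)] A program with $O(c^2M^3)$ steps that computes $X\circ Y$.
\item[(b)] A program with $O(c^3M^4)$ steps that permutes the entries of $X$ by any given permutation of $\Lambda\times\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $P_{a,v}$ be the diagonal projection onto the indices whose $a$-th digit is $v$. A map $X\mapsto\sum_vP_{a,v}XR_v$ takes $O(M)$ steps. With diagonal $R_v$, it can multiply entry $(i,j)$ by any function of $(i_a,j_a)$. If $R_v$ shifts the $a$-th digit cyclically by $v$, it adds $i_a$ to $j_a$. The same operations are available with rows and columns exchanged. So for a positive integer $z$, in $O(cM)$ steps we can form
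\[
X'_{i,h}=z^{\|h\|^2-2\langle i,h\rangle}X_{i,h-i},\qquad Y'_{h,j}=z^{-2\langle h,j\rangle}Y_{h-j,j} .
\]
Here entries with an index outside $\Lambda$ are zero, and no shift wraps around because $\Lambda+\Lambda\subseteq\Omega$. With $O(cM)$ more steps we obtain the matrix with entries
\[
z^{\|i+j\|^2}(X'Y')_{i,j}=\sum_hz^{\|h-i-j\|^2}X_{i,h-i}Y_{h-j,j} .
\]
This is a polynomial in $z$ of degree less than $cM^2$. Its constant term comes from $h=i+j$ and equals $X_{i,j}Y_{i,j}$. Interpolate from $z=1,\dots,cM^2$.

(b) View a position as a string of $2c$ digits. Any permutation of the strings of length $\ell$ is a product of $2\ell-1$ permutations, each of which changes only one fixed digit \cite{Ben65}. To see this, join the last $\ell-1$ digits of each string to those of its image. This gives an $M$-regular bipartite multigraph, and we color its edges properly with $M$ colors. Set the first digit to the color, recurse on the other digits within each color, and then correct the first digit.

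A permutation that changes one digit is a sum over the $2M-1$ possible displacements. Each summand is an entrywise product with a constant $0/1$ matrix, followed by a shift of the rows or columns. So $O(cM)$ uses of (a) suffice.
\end{proof}

A \emph{bilinear system of size $s$} has unknown real $D\times D$ matrices $U_1,\dots,U_s,V_1,\dots,V_s$ and at most $s$ equations. Each equation has rational data and is of one of the types
\[
\text{(L)}\ \ \sum_p\gamma_pU_p=C,\qquad\text{(R)}\ \ \sum_p\gamma_pV_p=C,\qquad\text{(P)}\ \ \sum_p\gamma_pU_pV_p=C .
\]

\begin{lemma}\label{lem:sys}
Given a 3SAT formula with $N\le M^{2c}/3$ clauses, one can construct in time $\poly(D)$ a bilinear system of size $O(c^3M^4)$ that is solvable if and only if the formula is satisfiable.
\end{lemma}

\begin{proof}
Repeat literals so that each clause has exactly three. Give each of the $3N$ occurrences its own position in $\Lambda\times\Lambda$. Let $\pi$ cycle through the occurrences of each variable, and let $\varrho$ cycle through the occurrences in each clause. Both fix the unused positions. Let $P$ be the diagonal projection onto $\Lambda$. Choose constants $K,K'$ so that $Y=K\circ X+K'$ equals $1-X$ at positive occurrences, $X$ at negative occurrences, and $0$ elsewhere. The formula is satisfiable if and only if some real matrix $X$ satisfies
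\[
X=PXP,\qquad X\circ X=X,\qquad\pi(X)=X,\qquad Y\circ\varrho(Y)\circ\varrho^2(Y)=0 .
\]
By Lemma~\ref{lem:had}, a program with $O(c^3M^4)$ steps computes both sides of these equations.

For each matrix in the program, take two indices $p,p'$ and let $U_p$ represent the matrix. Impose $V_p=I$, $U_{p'}=I$ and $U_pV_p=U_{p'}V_{p'}$, so that $V_{p'}=U_p$. Constants, additions and the four final equations are of type (L). For a step $U_{p_3}=U_{p_1}U_{p_2}$, take a new index $p$. Impose $U_p=U_{p_1}$, $V_p=V_{p_2'}$ and $U_pV_p=U_{p_3}V_{p_3}$. Pad with unused unknowns if necessary.
\end{proof}

\subsection{Tensor rank needs quadratic exponent}

We use the standard substitution lemma; see \cite{Has90,Shi16}.

\begin{lemma}\label{lem:sub}
Let $T^+$ be obtained from a third order tensor $T$ by appending linearly independent rank-one matrices $M_1,\dots,M_p$ as new slices in mode one. Then
\[
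\rank T^+=p+\min_{y_1,\dots,y_p}\rank\Bigl(T+\sum_jy_j\otimes M_j\Bigr).
\]
\end{lemma}

\begin{proof}
The upper bound is clear. Conversely, write $T^+=\sum_{i\le R}a_i\otimes N_i$ with each $N_i$ of rank one. Since the $M_j$ are independent, the restrictions of some $p$ of the $a_i$ to the new coordinates form a basis of $\R^p$. Apply in mode one the linear map that fixes the old coordinate vectors and kills these $p$ vectors. The result has the form $T+\sum_jy_j\otimes M_j$, and its rank is at most $R-p$.
\end{proof}

\begin{lemma}\label{lem:tensor}
Given a bilinear system of size $s$, one can construct in polynomial time an integer $k=O(s^2D)$ and a rational tensor $T^+$ of side $O(k)$, such that $\rank T^+\le k$ if and only if the system is solvable.
\end{lemma}

\begin{proof}
Put $r=sD$. Let $U=[U_1\ \cdots\ U_s]$ and $J=[I\ \cdots\ I]$, both of size $D\times r$. Let $V$ be the $r\times D$ matrix that stacks the $V_p$. For an equation $e$, let $\Gamma_e=\diag(\gamma_1I_D,\dots,\gamma_sI_D)$. According to its type, the equation reads
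\[
\text{(L)}\ \ U\Gamma_eJ^\top=C_e,\qquad\text{(R)}\ \ J\Gamma_eV=C_e,\qquad\text{(P)}\ \ U\Gamma_eV=C_e .
\]

\paragraph{A completion problem.}
Split each of the first two modes into four blocks, named $0,1,\mathsf c,\mathsf x$, of sizes $r,r,D,D$. The third mode has basis vectors $\iota,\lambda$, and $\alpha_e,\beta_e$ for each equation $e$. For a vector $\phi$ in the third mode, write $T[\phi]$ for the corresponding combination of slices, and $T[\phi]_{ab}$ for its blocks. Define a tensor $W(U,V)$ of rank at most $r$ by
\[
W(U,V)[\phi]=\begin{bmatrix}I_r\\ I_r\\ J\\ U\end{bmatrix}\Delta_\phi\begin{bmatrix}I_r&I_r&J^\top&V\end{bmatrix},
\]
where $\Delta_\iota=I$, $\Delta_\lambda=\diag(1,\dots,r)$, $\Delta_{\alpha_e}=\Gamma_e$ and $\Delta_{\beta_e}=0$. Obtain $T$ from $W(0,0)$ by adding each $C_e$ to the slice $\alpha_e$. It goes in block $\mathsf{xc}$, $\mathsf{cx}$ or $\mathsf{xx}$, according as $e$ has type (L), (R) or (P).

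Put $\phi_e=\alpha_e+\beta_e$. Attach a subspace $\mathcal A_a$ to each row block and $\mathcal B_b$ to each column block:
\begin{align*}
\mathcal A_0=\mathcal B_0&=\spn\{\iota,\lambda,\text{all }\alpha_e\},&\mathcal A_1=\mathcal B_1&=\spn\{\iota,\text{all }\beta_e\},\\
\mathcal A_{\mathsf c}&=\spn\{\iota,\phi_e:e\text{ of type R}\},&\mathcal B_{\mathsf c}&=\spn\{\iota,\phi_e:e\text{ of type L}\},\\
\mathcal A_{\mathsf x}&=\spn\{\phi_e:e\text{ of type L or P}\},&\mathcal B_{\mathsf x}&=\spn\{\phi_e:e\text{ of type R or P}\}.
\end{align*}
Call $T'$ a \emph{completion} if $T'[\phi]_{ab}=T[\phi]_{ab}$ for all $a,b$ and all $\phi\in\mathcal A_a\cap\mathcal B_b$. We claim that a completion of rank at most $r$ exists if and only if the system is solvable.

For the blocks $\mathsf{xc}$, $\mathsf{cx}$ and $\mathsf{xx}$, the intersection is spanned by the $\phi_e$ of type (L), (R) and (P) respectively. For the other blocks involving $\mathsf x$, it is zero. Hence $W(U,V)$ is a completion exactly when $(U,V)$ solves the system.

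Conversely, a completion of rank at most $r$ has the form $T'[\phi]_{ab}=P_a\Delta'_\phi Q_b$. Here $\Delta'_\phi$ is an $r\times r$ diagonal matrix that is linear in $\phi$. Block $00$ of slice $\iota$ gives $P_0\Delta'_\iota Q_0=I$. So we may rescale the rank-one terms to get $\Delta'_\iota=I$ and $Q_0=P_0^{-1}$. Block $00$ of slice $\lambda$ gives $P_0\Delta'_\lambda P_0^{-1}=\diag(1,\dots,r)$. Thus $P_0$ is a scaled permutation matrix. After permuting and rescaling the terms, $P_0=Q_0=I$.

Blocks $10$, $01$, $\mathsf c0$ and $0\mathsf c$ of slice $\iota$ now give $P_1=Q_1=I$, $P_{\mathsf c}=J$ and $Q_{\mathsf c}=J^\top$. Block $00$ gives $\Delta'_{\alpha_e}=\Gamma_e$, and block $11$ gives $\Delta'_{\beta_e}=0$. So $\Delta'_{\phi_e}=\Gamma_e$. The remaining conditions say that $(P_{\mathsf x},Q_{\mathsf x})$ solves the system. This proves the claim.

\paragraph{Removing the free entries.}
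We have $(\mathcal A_a\cap\mathcal B_b)^\perp=\mathcal A_a^\perp+\mathcal B_b^\perp$. So the completions are exactly $T$ plus sums of tensors of two kinds, with $y$ arbitrary:
\[
e_i\otimes y\otimes w\quad(i\text{ in row block }a,\ w\in\mathcal A_a^\perp),\qquad
y\otimes e_j\otimes w\quad(j\text{ in column block }b,\ w\in\mathcal B_b^\perp).
\]
Let $w$ range over rational bases of these spaces. Append the matrices $e_j\otimes w$ as slices in mode one and the matrices $e_i\otimes w$ as slices in mode two, and fill the remaining new entries with zeros. Call the result $T^+$. The number of new slices is $p=O(sr)$, and each of the two families is linearly independent.

Apply Lemma~\ref{lem:sub} in mode one, and then in mode two. The first application leaves the new slices of mode two unchanged. We find that $\rank T^+$ equals $p$ plus the least rank of a completion. Take $k=p+r$.
\end{proof}

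\begin{proof}[Proof of Theorem~\ref{thm:k}]
Fix an integer $c\ge16/\delta$, and let $M=\lceil(3N)^{1/(2c)}\rceil$. Lemmas~\ref{lem:sys} and~\ref{lem:tensor} turn a formula with $N$ clauses into an instance of tensor rank in polynomial time, with
\[
k=O(c^6M^8(2M)^c)=O_c(N^{1/2+4/c}).
\]
Clear denominators. Since $(1/2+4/c)(2-\delta)<1$, we have $k^{2-\delta}=o(N)$. This proves the first statement.

If the formula is satisfiable, then $\OPT=0$ is attained, so \eqref{eq:goal} forces $B=T^+$. Otherwise no tensor of rank at most $k$ equals $T^+$. So we run the approximation algorithm up to its time bound and test whether $B=T^+$. The test takes time polynomial in the length of the output.
\end{proof}

For a satisfiable formula, $T^+$ has a decomposition with rational entries of polynomially many bits. So the lower bound also holds under a promise of bounded factors.

\subsection{Rank-$1$ approximation}

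\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Write $\sigma(A)$ for the maximum of $\langle A,u\otimes v\otimes w\rangle$ over unit vectors $u,v,w$. For $k=1$ we have $\OPT=\|A\|_F^2-\sigma(A)^2$. Given $Y$ as in Hypothesis~\ref{hyp:pca} with $\beta=40$, add a coordinate $0$ to each mode and put
\[
A=A_0+\frac Yn,\qquad A_0=\sum_{i=1}^n(e_0\otimes e_i\otimes e_i+e_i\otimes e_0\otimes e_i+e_i\otimes e_i\otimes e_0).
\]
For a symmetric tensor, $\sigma$ is attained with $u=v=w$ \cite{Ban38}. Hence $\sigma(A_0)=\max_{|a|\le1}3a(1-a^2)=2/\sqrt3$. This value is attained at $u_x=e_0/\sqrt3+\sqrt{2/3}\,x$ for \emph{every} unit vector $x\in\R^n$.

The following bounds hold with probability $1-o(1)$. In both cases, $\|A\|_F^2=3n+\|Y\|_F^2/n^2\le5n$. Take a $1/4$-net of the unit sphere of size $9^n$. A union bound shows that $\langle W,u\otimes v\otimes w\rangle\le4\sqrt n$ for all $u,v,w$ in the net, so $\sigma(W)\le16\sqrt n$. If $Y=W$, this gives
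\[
\sigma(A)\le2/\sqrt3+16/\sqrt n .
\]
In the planted case $\langle Y,x^{\otimes3}\rangle\ge39\sqrt n$, and evaluating at $u_x^{\otimes3}$ gives
\[
\sigma(A)\ge2/\sqrt3+(2/3)^{3/2}\cdot39/\sqrt n\ge2/\sqrt3+21/\sqrt n .
\]
The squares of these two thresholds differ by more than $10/\sqrt n$.

Take $\eps=n^{-3/2}$. If $B$ has rank one and satisfies \eqref{eq:goal}, then
\[
\sigma(A)^2-5/\sqrt n\le\|A\|_F^2-\|A-B\|_F^2\le\sigma(A)^2 .
\]
So $B$ distinguishes the two cases. Rounding $Y$ to $O(\log n)$ bits changes these bounds by $o(1/\sqrt n)$. Keeping the best of $n$ runs raises the success probability to $1-o(1)$. The total time is $2^{n^{1-3\delta/2}}\poly(n)$, which contradicts Hypothesis~\ref{hyp:pca}.
\end{proof}

\begin{thebibliography}{FKKV05}
\small
\bibitem[AHR26]{AHR26} P. Anderson, S. B. Hopkins and A. Rajaraman. A simple algorithm for best separable state. arXiv:2608.10147, 2026.
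\bibitem[Ban38]{Ban38} S. Banach. \"Uber homogene Polynome in $(L^2)$. \emph{Studia Math.} 7, 1938.
\bibitem[BCV14]{BCV14} A. Bhaskara, M. Charikar and A. Vijayaraghavan. Uniqueness of tensor decompositions with applications to polynomial identifiability. \emph{COLT}, 2014.
\bibitem[Beh46]{Beh46} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA} 32, 1946.
\bibitem[Ben65]{Ben65} V. E. Bene\v s. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.
\bibitem[BKS17]{BKS17} B. Barak, P. K. Kothari and D. Steurer. Quantum entanglement, sum of squares, and the log rank conjecture. \emph{STOC}, 2017.
\bibitem[BLM13]{BLM13} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[BM26]{BM26} M. Bernasconi and G. Malavolta. Polynomial-time algorithms for nuclear tensor norms and multipartite quantum separability. arXiv:2610.03637, 2026.
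\bibitem[BPR06]{BPR06} S. Basu, R. Pollack and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Second edition, Springer, 2006.
\bibitem[BRS11]{BRS11} B. Barak, P. Raghavendra and D. Steurer. Rounding semidefinite programming hierarchies via global correlation. \emph{FOCS}, 2011.
\bibitem[CW13]{CW13} K. L. Clarkson and D. P. Woodruff. Low rank approximation and regression in input sparsity time. \emph{STOC}, 2013.
\bibitem[dSL08]{dSL08} V. de Silva and L.-H. Lim. Tensor rank and the ill-posedness of the best low-rank approximation problem. \emph{SIAM J. Matrix Anal. Appl.} 30, 2008.
\bibitem[FKKV05]{FKKV05} W. Fernandez de la Vega, R. Kannan, M. Karpinski and S. Vempala. Tensor decomposition and approximation schemes for constraint satisfaction problems. \emph{STOC}, 2005.
\bibitem[FSS13]{FSS13} D. Feldman, M. Schmidt and C. Sohler. Turning big data into tiny data. \emph{SODA}, 2013.
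\bibitem[GLS88]{GLS88} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem[H\aa s90]{Has90} J. H\aa stad. Tensor rank is NP-complete. \emph{J. Algorithms} 11, 1990.
\bibitem[IPZ01]{IPZ01} R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.
\bibitem[Jan97]{Jan97} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem[JWX26]{JWX26} F. G. Jeronimo, P. Wu and H. Xu. Optimal quantum de Finetti theorems via argmax rounding. arXiv:2608.02590, 2026.
\bibitem[KWB19]{KWB19} D. Kunisky, A. S. Wein and A. S. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636, 2019.
\bibitem[MWZ24]{MWZ24} A. V. Mahankali, D. P. Woodruff and Z. Zhang. Near-linear time and fixed-parameter tractable algorithms for tensor decompositions. \emph{ITCS}, 2024. arXiv:2207.07417.
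\bibitem[RM14]{RM14} E. Richard and A. Montanari. A statistical model for tensor PCA. \emph{NeurIPS}, 2014.
\bibitem[RSW16]{RSW16} I. Razenshteyn, Z. Song and D. P. Woodruff. Weighted low rank approximations with provable guarantees. \emph{STOC}, 2016.
\bibitem[RT12]{RT12} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA}, 2012.
\bibitem[Shi16]{Shi16} Y. Shitov. How hard is the tensor rank? arXiv:1611.01559, 2016.
\bibitem[Str87]{Str87} V. Strassen. Relative bilinear complexity and matrix multiplication. \emph{J. Reine Angew. Math.} 375/376, 1987.
\bibitem[SWZ19]{SWZ19} Z. Song, D. P. Woodruff and P. Zhong. Relative error tensor low rank approximation. \emph{SODA}, 2019. arXiv:1704.08246.
\bibitem[VVM12]{VVM12} N. Vannieuwenhoven, R. Vandebril and K. Meerbergen. A new truncation strategy for the higher-order singular value decomposition. \emph{SIAM J. Sci. Comput.} 34, 2012.
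\bibitem[WEM19]{WEM19} A. S. Wein, A. El Alaoui and C. Moore. The Kikuchi hierarchy and tensor PCA. \emph{FOCS}, 2019. arXiv:1904.03858.
\end{thebibliography}

\end{document}
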